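\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CYB}{\operatorname{CYB}}
\newcommand{\Dop}{\Delta^{\rm op}}

\begin{document}

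\title{Factorizing twists of the Yangian $Y(\g)$ and the\\
Belavin--Drinfel'd classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all universal factorizing twists of the Yangian $Y(\g)$ of a
complex simple Lie algebra. The residue of such a twist is a constant solution
of the classical Yang--Baxter equation, and every solution in the list of
Belavin and Drinfel'd occurs. A twist is fixed by its residue and its character,
and the possible characters are described by explicit linear equations. All
twists are obtained from one formula, and each of them reproduces the universal
$R$-matrix exactly.
\end{abstract}

\section{Introduction}

Factorizing Drinfel'd twists entered the theory of quantum spin chains through
the work of Maillet and Sanchez de Santos~\cite{MS}. Such a twist writes the
$R$-matrix as $R=F_{21}^{-1}F_{12}$, and in the basis which it defines the
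monodromy operators do not depend on the order of the sites. For the vector
representation of $Y(\ssl_n)$ the corresponding matrices were found
in~\cite{ABFR}, see also~\cite{MW}.

Terras~\cite{Te} treated the finite-dimensional evaluation representations of
$Y(\ssl_2)$ and asked whether the factorization holds at the universal level.
Pfeiffer~\cite{Pf} then obtained a single formula for all highest weight
evaluation representations of $Y(\ssl_2)$. It recovers the $R$-matrix of
Khoroshkin and Tolstoy~\cite{KT} up to a scalar, the character. His paper leaves
open the twist on the Yangian itself, the case of higher rank, and the amount
of freedom in the choice of a twist.

The closest universal result is due to Gautam, Toledano Laredo and
Wendlandt~\cite{GTW}. Building on~\cite{GT}, they construct the Gauss
decomposition $R=R^+R^0R^-$ for every $\g$ and prove a cocycle identity for
$R^-$ on finite-dimensional representations. One factorizing twist,
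$(R^0)^{1/2}R^-$, can be read off from their work, and we claim no originality
for it. Further formulas for $R^-$ appear in~\cite{Zh,Ga}, and Abedin and
Niu~\cite{AN} factorize the $R$-matrix of the Yangian of a cotangent Lie
algebra. The twists of $Y(\g)$ in all these papers are triangular. We know of
no earlier classification.

In this paper we find all twists $F(s)\in Y(\g)^{\otimes2}((s^{-1}))$ which make
the coproduct cocommutative, for every simple $\g$. Each of them factorizes $R$
with no scalar ambiguity and has the form
\[
  F(s)=1+\frac rs+\cdots,\qquad r+r_{21}=\Omega,\qquad
  [r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0,
\]
where $\Omega$ is the Casimir tensor. These constant $r$-matrices were
classified by Belavin and Drinfel'd~\cite{BD}. Our first main result,
Theorem~\ref{thm_construct}, constructs a family of twists for every one of
them. The second, Theorem~\ref{thm_main}, says that there are no others. In
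particular, no factorizing twist is $\g$-invariant. The Gauss decomposition
accounts for all twists in types $A_1$, $B_2$ and $G_2$, and in no other type.

The construction adapts to the Yangian the idea of Etingof and
Kazhdan~\cite{EK} of extracting a twist from a pair of complementary Lie
subalgebras. Belavin--Drinfel'd triples are also known to give twists of
$U_q(\g)$~\cite{ESS}. Those twists produce different $R$-matrices, whereas ours
all factorize the same one.

Section~\ref{sect_prep} fixes the notation and collects the results that we
quote. Section~\ref{sect_diagonal} deals with the diagonal part of a twist. The
twists are constructed in Section~\ref{sect_construct} and classified in
Section~\ref{sect_class}. In Section~\ref{sect_reps} we compute them in
representations and recover the formula of~\cite{Pf}.
Section~\ref{sect_conclusion} lists some remaining questions.

\section{Preliminaries}\label{sect_prep}

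\subsection{Notations and conventions}

\subsubsection{The Lie algebra and its Yangian}

Let $\g$ be a complex simple Lie algebra with Cartan subalgebra $\h$ and simple
roots $\alpha_i$, $i\in I$. We use the invariant form for which short roots have
square length $2$ to identify $\g^*$ with $\g$. Root vectors satisfy
$(e_\alpha,f_\alpha)=1$, sums over $\alpha$ run over the positive roots, and
$\Omega_0$ is the part of $\Omega$ in $\h\otimes\h$. Define $H\in\h$ by
$\alpha_i(H)=1$ for all $i$. The eigenvalue of $\ad H$ is called the
\emph{height}. For $q\in\h\otimes\h$ put $q^{ij}=(\alpha_i\otimes\alpha_j)(q)$.

For $Y=Y(\g)$ we follow the conventions of~\cite{GTW} with $\hbar=1$. The
generators are $x^\pm_{i,k}$ and $\xi_{i,k}$, and
\[
 \xi_i(w)=1+\sum_{k\ge0}\xi_{i,k}w^{-k-1},\qquad
 t_i(w)=\log\xi_i(w)=\sum_{k\ge0}t_{i,k}w^{-k-1}.
\]
For a polynomial $\phi=\sum\phi_ku^k$ write
$x_i^\pm[\phi]=\sum\phi_kx^\pm_{i,k}$. The index $k$ defines the \emph{loop
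filtration}. By the PBW theorem, $\gr Y=U(\g[u])$ and
$Y=Y^-\otimes Y^0\otimes Y^+$, and the generators indexed by $\Gamma\subset I$
generate the Yangian $Y_\Gamma$ of the corresponding semisimple subalgebra
$\g_\Gamma$. We use the standard facts that $Y\otimes Y$ is a domain whose
invertible and central elements are scalars, and that the primitive elements
of $Y$ are those of $\g$.

The defining relations give
\[
 [t_{i,k},x_j^\pm[\phi]]=\pm x_j^\pm[\phi\cdot B^{ij}(\partial_u)u^k],\qquad
 B^{ij}(z)=2z^{-1}\sinh\bigl((\alpha_i,\alpha_j)z/2\bigr).
\]
The matrix $B(z)$ is invertible over $\C[[z]]$. We can therefore identify the
span of the $t_{i,k}$ with $\h[u]$ in such a way that
\begin{equation}\label{eq_cartan}
 [h,x_j^\pm[\phi]]=\pm x_j^\pm[\alpha_j(h)\,\phi],\qquad h\in\h[u].
\end{equation}
Then $Y^0=S(\h[u])$, and the Hopf algebra automorphism $\tau_a$ replaces $u$ by
$u+a$ in $h$ and in $\phi$. We have
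\begin{equation}\label{eq_coprod}
 \Delta(Hu)=Hu\otimes1+1\otimes Hu-\sum_\alpha\alpha(H)\,f_\alpha\otimes e_\alpha .
\end{equation}
Put $\Delta_s=(\tau_s\otimes\id)\Delta$ and $\Dop_s=(\tau_s\otimes\id)\Dop$.

Let $\pi\colon Y\to Y^0$ be the projection along
$\sum x^-_{i,k}Y+\sum Yx^+_{i,k}$. Thus $\pi^{\otimes n}$ gives the matrix
element between highest weight vectors in a tensor product of $n$ Verma modules.
It is multiplicative on elements of total weight zero.

\subsubsection{The universal $R$-matrix}

For a series $X(s)$ with two tensor legs put $X^\dagger(s)=X_{21}(-s)$. We call
$X$ \emph{covariant} if $(\tau_a\otimes\tau_b)X(s)=X(s+a-b)$. Every
$q\in s^{-1}(\h\otimes\h)[[s^{-1}]]$ gives a covariant series
\[
 \hat q(s)=q(s+u-v)\in(\h[u]\otimes\h[v])[[s^{-1}]]\subset Y^{\otimes2}[[s^{-1}]].
\]
Define $\rho=-\rho^\dagger$ by
\[
 \rho^{ij}(s)=B^{ij}(\partial_s)\,s^{-1}
 =\log\frac{s+(\alpha_i,\alpha_j)/2}{s-(\alpha_i,\alpha_j)/2}.
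\]
Applying $h\mapsto\alpha_i(h(a))$ to the first leg of $\hat\rho(s)$ gives
$t_i(s+a)$, and applying it to the second leg gives $-t_i(a-s)$.

\begin{theorem}[Drinfel'd~\cite{Dr}; Gautam, Toledano Laredo, Wendlandt~\cite{GTW}]
\label{thm_r}
\leavevmode
\begin{enumerate}
\item There is a covariant series $R(s)=1+\Omega/s+\cdots$ with
\begin{gather*}
 R\,\Delta_s(a)=\Dop_s(a)\,R,\qquad R^\dagger=R^{-1},\\
 (\Delta\otimes\id)R(s)=R_{13}(s)R_{23}(s),\qquad
 (\id\otimes\Delta)R(s)=R_{13}(s)R_{12}(s).
\end{gather*}
\item One has $R=R^+e^{\hat\rho}R^-$, where
$R^-=1+\sum_\alpha f_\alpha\otimes e_\alpha/s+\cdots$ is covariant and $R^+$ is
the inverse of $(R^-)^\dagger$. For $k\ge1$ the coefficient of $s^{-k}$ in $R^-$
lies in $\bigoplus_{\beta>0}Y^-_{-\beta}\otimes Y^+_\beta$ and has loop degree
less than $k$.
\item The Drinfel'd coproduct $\Delta^D_s=R^-\Delta_s(\cdot)(R^-)^{-1}$ is given by
\begin{align*}
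 \Delta^D_s(h)&=\tau_sh\otimes1+1\otimes h\qquad(h\in\h[u]),\\
 \Delta^D_s(x_i^+[\phi])&=x_i^+[\phi(u+s)]\otimes1+\xi_i(v-s)\otimes x_i^+[\phi(v)],\\
 \Delta^D_s(x_i^-[\phi])&=x_i^-[\phi(u+s)]\otimes\xi_i(u+s)+1\otimes x_i^-[\phi(v)].
\end{align*}
Here $\xi_i$ is expanded in $s^{-1}$, and the resulting powers of $u$ or $v$ are
moved into the square bracket.
\end{enumerate}
\end{theorem}

In~\cite{GTW}, $\log R^0$ is written as a covariant series which is bilinear in
the $t_{i,k}$. Such a series has the form $\hat q$. Since $R^0$ conjugates
$\Delta^D_s$ to its opposite, \eqref{eq_cartan} gives $q=\rho$.

\subsection{Factorizing twists}

Put $s_{ij}=s_i-s_j$. For $X\in Y^{\otimes2}((s^{-1}))$ let $X_{ij}$ denote
$X(s_{ij})$ placed in the legs $i,j$, and let
\[
 X_{(12)3}=(\Delta_{s_{12}}\otimes\id)X(s_{23}),\qquad
 X_{1(23)}=(\id\otimes\Delta_{s_{23}})X(s_{13}).
\]
Define $X_{(21)3}$ and $X_{1(32)}$ likewise with $\Dop$. The two displayed
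series are expanded in different regions. As in the theory of vertex algebras,
we compare them through rational functions.

Let $\K$ be the algebra of formal sums $\sum_{d\ge d_0}X_d$ in which
$X_d\in Y^{\otimes3}\otimes\C[s_{12}^{\pm1},s_{13}^{\pm1},s_{23}^{\pm1}]$ is
homogeneous of degree $-d$ in the $s_i$. The group $S_3$ acts on $\K$ by
permuting legs and variables together. Expanding every $X_d$ in powers of
$s_{12}/s_{23}$, or in powers of $s_{23}/s_{13}$, is injective and
multiplicative, and we identify elements of $\K$ with these expansions. A series
is \emph{normalized} if it equals $1$ plus terms of negative degree.

\begin{definition}\label{def_twist}
A \emph{twist} is an invertible $F\in Y^{\otimes2}((s^{-1}))$ such that
$F_{(12)3}$ and $F_{1(23)}$ lie in $\K$ and
\begin{equation}\label{eq_cocycle}
 (\epsilon\otimes\id)F=(\id\otimes\epsilon)F=1,\qquad
 F_{12}F_{(12)3}=F_{23}F_{1(23)}=:F_{123}.
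\end{equation}
It is \emph{factorizing} if $R=(F^\dagger)^{-1}F$. Its \emph{residue} is the
coefficient of $s^{-1}$, and its \emph{character} is
$\chi(F)=(\pi\otimes\pi)F$.
\end{definition}

\begin{lemma}
Every twist is normalized and covariant.
\end{lemma}

\begin{proof}
The leading coefficient of $F$ is invertible in $Y\otimes Y$, hence a scalar.
The co-unit condition then gives $F=1+O(s^{-1})$. Applying $\epsilon$ to the
second and to the third leg of the cocycle identity gives
$(\tau_{s_{12}}\otimes\id)F(s_{23})=F(s_{13})$ and
$(\id\otimes\tau_{s_{23}})F(s_{13})=F(s_{12})$.
\end{proof}

The adjoint group $G$ of $\g$ acts on $Y$ by Hopf algebra automorphisms which
commute with $\tau_a$ and fix $R$. It therefore acts on the set of factorizing
twists.

\subsection{Constant classical $r$-matrices}\label{sect_bd}

A \emph{Belavin--Drinfel'd triple} consists of subsets
$\Gamma_1,\Gamma_2\subset I$ and a bijection $\theta\colon\Gamma_1\to\Gamma_2$
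such that $(\alpha_{\theta i},\alpha_{\theta j})=(\alpha_i,\alpha_j)$ and every
sequence $i,\theta i,\theta^2i,\ldots$ leaves $\Gamma_1$. It induces an
isometric isomorphism $\theta\colon\g_{\Gamma_1}\to\g_{\Gamma_2}$. We put
$\theta e_\alpha=0$ if $e_\alpha\notin\g_{\Gamma_1}$, and
$\theta^{-1}f_\alpha=0$ if $f_\alpha\notin\g_{\Gamma_2}$. Let $n_0$ be the
number of connected components of $\Gamma_1$, and let
$n_1=|I\setminus\Gamma_1|$.

\begin{theorem}[Belavin, Drinfel'd~\cite{BD}]\label{thm_bd}
Up to the action of $G$, the solutions $r\in\g\otimes\g$ of
\begin{equation}\label{eq_cybe}
 r+r_{21}=\Omega,\qquad
 \CYB(r):=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0
\end{equation}
are the tensors
\begin{equation}\label{eq_bd}
 r=r_0+\sum_\alpha f_\alpha\otimes e_\alpha+\sum_\alpha\sum_{n\ge1}
 (f_\alpha\otimes\theta^ne_\alpha-\theta^ne_\alpha\otimes f_\alpha),
\end{equation}
where $(\Gamma_1,\Gamma_2,\theta)$ is a Belavin--Drinfel'd triple and
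$r_0\in\h\otimes\h$ satisfies $r_0^{ij}+r_0^{ji}=(\alpha_i,\alpha_j)$ for all
$i,j$, and $r_0^{\theta i,j}+r_0^{ji}=0$ for $i\in\Gamma_1$, $j\in I$.
\end{theorem}

Write $r=(P_0\otimes\id)\Omega$. Then $P_0+P_0^*=1$, $P_0\h\subset\h$, and
\begin{equation}\label{eq_p0}
 P_0e_\alpha=-\sum_{n\ge1}\theta^ne_\alpha,\qquad
 P_0f_\alpha=\sum_{n\ge0}\theta^{-n}f_\alpha .
\end{equation}
The pairs $(P_0x,P_0x-x)$, $x\in\g$, form a Lie subalgebra
$\fd\subset\g\oplus\g$, see~\cite{RS}. It is spanned by
\begin{equation}\label{eq_d}
 \fd_0=\{(P_0h,P_0h-h):h\in\h\},\qquad
 (\theta e_\alpha,e_\alpha),\qquad(f_\alpha,\theta^{-1}f_\alpha).
\end{equation}
The bijection $\fd\to\g$, $(a,b)\mapsto a-b$, turns its bracket into
$[x,y]_r=[P_0x,y]+[x,P_0y]-[x,y]$. If tensors are viewed as multilinear forms,
then every $X\in\g\otimes\g$ satisfies
\begin{equation}\label{eq_dual}
 [r_{12},X_{13}+X_{23}](x,y,z)=X([x,y]_r,z).
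\end{equation}

\section{The diagonal part of a twist}\label{sect_diagonal}

\subsection{Twists from the Gauss decomposition}

We first lift the cocycle identity of~\cite{GTW} from representations to the
Yangian.

\begin{proposition}\label{prop_gauss}
If $q-q^\dagger=\rho$, then $F=e^{\hat q}R^-$ is a factorizing twist, and
$F_{123}$ is normalized.
\end{proposition}

\begin{proof}
The factorization and the co-unit condition follow from
Theorem~\ref{thm_r}(2). Put $Z=R^-_{12}R^-_{(12)3}$ and
$Z'=R^-_{23}R^-_{1(23)}$. By the bound on loop degrees, these series and all
factors below are normalized. Since $\h[u]$ is primitive for $\Delta^D$, the two
sides of the cocycle identity are $\exp(\hat q_{12}+\hat q_{13}+\hat q_{23})$
times $Z$ and $Z'$, respectively. We have to show that $Z$ and $Z'$ are
expansions of the same element of $\K$.

With $\Lambda=\exp(\hat\rho_{12}+\hat\rho_{13}+\hat\rho_{23})$,
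Theorem~\ref{thm_r} gives
\begin{align*}
 R_{12}R_{13}R_{23}&=R_{12}R_{(12)3}=(R^+_{(21)3}R^+_{12})\,\Lambda\,Z,\\
 R_{23}R_{13}R_{12}&=R_{23}R_{1(23)}=(R^+_{1(32)}R^+_{23})\,\Lambda\,Z'.
\end{align*}
The left-hand sides are the same element of $\K$ by the Yang--Baxter equation.
Grade $Y^{\otimes3}$ by the height of the third leg minus that of the first.
By~\eqref{eq_cartan} and~\eqref{eq_coprod}, the first legs of $\Delta(Y^-)$ have
height $\le0$ and the second legs of $\Delta(Y^+)$ have height $\ge0$. Apart
from their constant terms, the three factors on the right therefore have
negative, zero and positive grade. A normalized series has exactly one
factorization of this type. It is found degree by degree, by multiplying terms
already known and projecting onto the three ranges of grades. This recursion
stays within $\K$, so $Z=Z'\in\K$.
\end{proof}

Our reference twist is $F^\circ=e^{\hat\rho/2}R^-$. Its residue
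$r^\circ=\Omega_0/2+\sum_\alpha f_\alpha\otimes e_\alpha$
solves~\eqref{eq_cybe}. By~\eqref{eq_cartan}, the coproduct
$\Delta^\circ_s=F^\circ\Delta_s(\cdot)(F^\circ)^{-1}$ is
\begin{equation}\label{eq_dcirc}
\begin{split}
 \Delta^\circ_s(h)&=\tau_sh\otimes1+1\otimes h,\\
 \Delta^\circ_s(x_i^\pm[\phi])&=x_i^\pm[\phi(u+s)]\otimes\xi_i(u+s)^{1/2}
   +\xi_i(v-s)^{1/2}\otimes x_i^\pm[\phi(v)].
\end{split}
\end{equation}

\subsection{Cocommutativity}

In an irreducible representation, cocommutativity fixes $F_{21}^{-1}F_{12}$
only up to a scalar. On the Yangian itself this ambiguity disappears.

\begin{proposition}\label{prop_cocomm}
A twist $F$ is factorizing if and only if the twisted coproduct is
cocommutative, that is,
$F\Delta_s(a)F^{-1}=F^\dagger\Dop_s(a)(F^\dagger)^{-1}$ for all $a\in Y$.
\end{proposition}

\begin{proof}
Cocommutativity means that $R^{-1}(F^\dagger)^{-1}F$ commutes with
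$\Delta_s(Y)$. This holds if $F$ is factorizing. Conversely, suppose that it
holds and that this series is $1+Xs^{-d}+\cdots$ with $X\neq0$. Its conjugate by
$F^\circ$ starts with the same two terms and commutes with $\Delta^\circ_s(Y)$.
In~\eqref{eq_dcirc} choose $\phi=u^k(1-u/s)^{k+1}$, and then
$\phi=(u-s)^k(u/s)^{k+1}$. The results are $1\otimes x^\pm_{i,k}+O(s^{-1})$ and
$x^\pm_{i,k}\otimes1+O(s^{-1})$. Hence $X$ is central, and so a scalar. But
$(\epsilon\otimes\epsilon)X=0$, a contradiction.
\end{proof}

\subsection{Admissible series}

From now on we fix a Belavin--Drinfel'd triple.

\begin{definition}
A series $q\in s^{-1}(\h\otimes\h)[[s^{-1}]]$ is \emph{admissible} if there are
complex numbers $c_i$, $i\in\Gamma_1$, constant on the connected components of
$\Gamma_1$, such that
\begin{alignat}{2}
 q^{ij}(s)-q^{ji}(-s)&=\rho^{ij}(s)&&\qquad(i,j\in I),\label{eq_a1}\\
 q^{\theta i,j}(s+c_i)&=q^{ji}(-s)&&\qquad(i\in\Gamma_1,\ j\in I).\label{eq_a2}
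\end{alignat}
\end{definition}

The coefficients of $s^{-1}$ in these equations say that the residue $r_0$ of
$q$ satisfies the conditions of Theorem~\ref{thm_bd}. For $d\ge2$ put
\[
 N_d=n_0\,\delta_{d,2}+\tfrac12n_1\bigl(n_1+(-1)^d\bigr).
\]

\begin{lemma}\label{lemma_count}
\leavevmode
\begin{enumerate}
\item The first two coefficients of an admissible series determine the shifts
$c_i$. For any shifts, and any entries $q^{jk}$ with $j,k\notin\Gamma_1$ which
satisfy~\eqref{eq_a1}, there is exactly one admissible series.
\item Every $r_0$ as in Theorem~\ref{thm_bd} is the residue of an admissible
series.
\item Let $q$ be admissible and $d\ge2$. As $q'$ runs through the admissible
series with $q'-q=O(s^{-d})$, the coefficient of $s^{-d}$ in $q'-q$ runs through
a vector space of dimension $N_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $r_0^{jj}\ne0$, the coefficient of $s^{-2}$ in~\eqref{eq_a2} for
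$j=\theta i$ determines $c_i$.

Write $q(s)=Q(\partial_s)s^{-1}$. View $Q(z)$ and $B(z)$ as forms on $\h[[z]]$
which are $\C[[z]]$-linear in the first argument and semilinear for
$z\mapsto-z$ in the second. Put $Q^*(x,y)(z)=Q(y,x)(-z)$ and
$v_i=\alpha_i-e^{c_iz}\alpha_{\theta i}$. The two conditions become
\begin{equation}\label{eq_borel}
 Q+Q^*=B,\qquad Q(v_i,\cdot)=B(\alpha_i,\cdot)\quad(i\in\Gamma_1).
\end{equation}
As all $\theta$-orbits leave $\Gamma_1$, the $v_i$ together with the $\alpha_j$,
$j\notin\Gamma_1$, form a basis of $\h[[z]]$. In this basis~\eqref{eq_borel}
prescribes the rows and columns indexed by the $v_i$. The prescriptions are
consistent if and only if
$B(\alpha_i,v_k)+B(v_i,\alpha_k)=B(v_i,v_k)$. This says
$e^{(c_i-c_k)z}B^{\theta i,\theta k}=B^{ik}$, which is true. This proves~(1).

The same argument modulo $z$ shows that $r_0$ is determined by its entries with
$j,k\notin\Gamma_1$, independently of the shifts. This gives~(2).

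In~(3), the free entries can change in order $s^{-d}$ by an arbitrary matrix of
size $n_1$ which is symmetric for even $d$ and skew for odd $d$. The shifts can
change only if $d=2$, and they enter the coefficient of $z$
in~\eqref{eq_borel} linearly. These parameters are recovered from the
coefficient of $s^{-d}$ in $q'$.
\end{proof}

Fix an admissible $q$, and let $r$ be the tensor~\eqref{eq_bd} formed with its
residue. The shifts define an algebra isomorphism
\[
 \Theta\colon Y_{\Gamma_1}\to Y_{\Gamma_2},\qquad
 x_i^\pm[\phi(u)]\mapsto x^\pm_{\theta i}[\phi(u-c_i)],\qquad
 \xi_i(w)\mapsto\xi_{\theta i}(w+c_i).
\]
By~\eqref{eq_dcirc}, it commutes with $\Delta^\circ_s$. Since $B$ is invertible,
there is a unique $P\in\operatorname{End}(\h)[[\partial_u]]$ with
$\hat q=(P\otimes\id)\hat\rho$. Its constant term is $P_0|_\h$. Put
\[
 L=\{(Ph,Ph-h):h\in\h[u]\}.
\]
This space is stable under the $\tau_a$, and $\gr L=\fd_0[u]$. Let
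$\fz_1,\fz_2\subset\h$ be the common kernels of the simple roots in $\Gamma_1$
and in $\Gamma_2$, and put $\fz=\fz_2\oplus\fz_1$.

\begin{lemma}\label{lemma_l}
$L$ is spanned by $L\cap\fz[u]$ and the pairs $(\Theta t_{i,k},t_{i,k})$ with
$i\in\Gamma_1$.
\end{lemma}

\begin{proof}
Condition~\eqref{eq_a1} gives
\begin{equation}\label{eq_pp}
 \hat q=(P\otimes\id)\hat\rho=(\id\otimes(1-P))\hat\rho,\qquad
 \hat q^\dagger=((P-1)\otimes\id)\hat\rho=-(\id\otimes P)\hat\rho .
\end{equation}
Condition~\eqref{eq_a2} says that $h\mapsto\alpha_{\theta i}(h(c_i))$ on the
first leg of $\hat q$ gives the same result as $h\mapsto\alpha_i(h(0))$ on the
first leg of $\hat q^\dagger$. With $P$ in the second leg this reads
$(1-P)t_{\theta i}(s+c_i)=-Pt_i(s)$. Hence $(\Theta t_{i,k},t_{i,k})\in L$.

Now use the expressions with $P$ in the first leg. The first legs of
$\hat\rho$ span $\h[u]$, and $L$ is stable under translations. We obtain
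$\alpha_{\theta i}(a(u+c_i))=\alpha_i(b(u))$ for all $(a,b)\in L$. Subtracting a
combination of the pairs $(\Theta t_{i,k},t_{i,k})$, we may assume that
$b\in\fz_1[u]$. The last identity then shows that $a\in\fz_2[u]$.
\end{proof}

\section{The twists of a Belavin--Drinfel'd triple}\label{sect_construct}

\subsection{A projection onto the Yangian}

Let $\Sigma\subset Y\times Y$ be spanned by $L$ and the pairs
\[
 (\Theta x_i^+[\phi],\,x_i^+[\phi]),\qquad
 (x_j^-[\phi],\,\Theta^{-1}x_j^-[\phi]),\qquad i,j\in I.
\]
Here $\Theta x_i^+[\phi]=0$ for $i\notin\Gamma_1$ and
$\Theta^{-1}x_j^-[\phi]=0$ for $j\notin\Gamma_2$. By~\eqref{eq_d}, the symbols of
these pairs generate the Lie algebra $\fd[u]$. Put $M=Y\otimes Y$, and let
$J\subset M$ be spanned by the elements
\[
 \Delta(a)\,m-m\,(1\otimes b),\qquad(a,b)\in\Sigma,\quad m\in M.
\]

\begin{proposition}\label{prop_flat}
$M=(Y\otimes1)\oplus J$.
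\end{proposition}

\begin{proof}
Consider the parabolic subalgebras $\mathcal P_2=Y^-Y^0Y^+_{\Gamma_2}$ and
$\mathcal P_1=Y^-_{\Gamma_1}Y^0Y^+$. The algebra
$\A=\mathcal P_2\otimes\mathcal P_1^{\rm op}$ acts on $M$ by
$(a\otimes b)m=\Delta(a)m(1\otimes b)$. We view a pair $(a,b)$ as the element
$a\otimes1-1\otimes b$ of $\A$; this respects commutators. Then $J=\I M$, where
$\I=\Sigma\A$. For the loop filtration, $\gr\A=U(\fa[u])$, where $\fa\supset\fd$
is the direct sum of the two parabolic subalgebras of $\g$.

We claim that $\gr\I=\fd[u]\,U(\fa[u])$. The inclusion $\supset$ holds because
the symbols of $\Sigma$ generate $\fd[u]$. For the converse, project both
parabolic subalgebras onto their Levi parts. This gives a homomorphism
$\A\to Y_{\Gamma_2}\otimes Y_{\Gamma_1}^{\rm op}\otimes S(\fz[u])$. Through it,
\[
 \mathcal B=Y_{\Gamma_2}\otimes S\bigl(\fz[u]/(L\cap\fz[u])\bigr)
\]
is a filtered right $\A$-module, where $a\otimes b$ acts on $Y_{\Gamma_2}$ by
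$y\mapsto\Theta(b)ya$. By Lemma~\ref{lemma_l}, the vector $1\in\mathcal B$ is
annihilated by $\I$. Hence $\gr\I$ annihilates $1\in\gr\mathcal B$. The
annihilator of this vector is the right ideal generated by the currents of the
nilradical of $\fa$, the currents of the graph of $\theta$ on $\g_{\Gamma_1}$,
and $\gr(L\cap\fz[u])$. All of these lie in $\fd[u]$, which proves the claim.

A pair $(a,b)\in\fd[u]$ acts on $\gr M=U(\g[u])^{\otimes2}$ by
\begin{equation}\label{eq_action}
 y\otimes y'\mapsto ay\otimes y'+y\otimes(ay'-y'b).
\end{equation}
To leading order in the PBW degree of the second leg, this is multiplication of
$y'$ by $a-b$. Since $(a,b)\mapsto a-b$ is a bijection $\fd[u]\to\g[u]$, the
$U(\fd[u])$-module $\gr M$ is freely generated by the space $U(\g[u])\otimes1$.

Now take the bar complex $C_n=(\A/\I)\otimes\A^{\otimes n}\otimes M$, for which
$H_0(C)=M/J$. Its loop filtration is exhaustive and bounded below. By the claim
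and Shapiro's lemma, $\gr C$ has homology $H_\bullet(\fd[u],\gr M)$. By
freeness this is $U(\g[u])\otimes1$, concentrated in degree zero. The chain map
$Y\to C$, $y\mapsto1\otimes(y\otimes1)$, is thus a quasi-isomorphism on the
associated graded complexes, and hence a quasi-isomorphism.
\end{proof}

Let $p\colon M\to Y$ be the projection with kernel $J$ and $p(y\otimes1)=y$. It
satisfies
\begin{alignat}{2}
 p\bigl(m(y\otimes1)\bigr)&=p(m)\,y&&\qquad(y\in Y),\label{eq_p1}\\
 p\bigl(\Delta(a)m\bigr)&=p\bigl(m(1\otimes b)\bigr)&&\qquad((a,b)\in\Sigma).\label{eq_p2}
\end{alignat}
The pairs which obey~\eqref{eq_p2} for all $m$ form a subalgebra of $Y\times Y$.
They therefore include $\fd$ and all $(\Theta y,y)$ with $y\in Y_{\Gamma_1}$. In
particular,
\begin{equation}\label{eq_p3}
 p(1\otimes x)=-P_0x\qquad(x\in\g).
\end{equation}
Also $\epsilon\circ p=\epsilon\otimes\epsilon$, because the right-hand side
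vanishes on $J$.

\begin{remark}\label{rem_algorithm}
The projection is computed in finitely many steps. Use~\eqref{eq_action} to
remove the second leg of the symbol of $m$, one PBW factor at a time. Lift the
elements of $\fd[u]$ which were used to combinations of iterated commutators of
elements of $\Sigma$. This changes $m$, modulo $J$, into an element of
$Y\otimes1$ plus terms of lower loop degree.
\end{remark}

\subsection{The universal expression}

Label the legs of $M^{\otimes n}$ by $1,1',2,2',\ldots$, and give both $i$ and
$i'$ the spectral parameter $s_i$. With $s=s_{12}$ and
$F^\circ_{(11')(22')}=(\Delta\otimes\Delta)F^\circ(s)$, define
\begin{equation}\label{eq_main}
 F_q=(p\otimes p)(\Phi),\qquad
 \Phi=F^\circ_{(11')(22')}\;R_{21'}\;(F^\circ_{1'2'})^{-1}.
\end{equation}

\begin{theorem}\label{thm_construct}
For every admissible $q$, the series $F_q$ is a factorizing twist with
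residue~$r$ and character $e^{\hat q}$. The series $(F_q)_{123}$ is normalized.
\end{theorem}

The proof takes the rest of this section. Write $F=F_q$, and define
$\mu\colon M\to(M\otimes M)((s^{-1}))$ by
\[
 \mu(y\otimes y')=F^\circ_{(11')(22')}\;R_{21'}\;
 \Delta_s(y)_{12}\;\Delta_s(y')_{1'2'}\;(F^\circ_{1'2'})^{-1}.
\]

\begin{lemma}\label{lemma_key}
$(p\otimes p)\,\mu(m)=F\cdot\Delta_s(p(m))$ for all $m\in M$.
\end{lemma}

\begin{proof}
The factor $R_{21'}$ changes the order of the legs of an iterated coproduct from
$1,2,1',2'$ to $1,1',2,2'$. Hence, for all $a,b\in Y$,
\begin{equation}\label{eq_mu}
 \mu(\Delta(a)m)=(\Delta\otimes\Delta)(\Delta^\circ_sa)\cdot\mu(m),\qquad
 \mu(m(1\otimes b))=\mu(m)\cdot(\Delta^\circ_sb)_{1'2'}.
\end{equation}
We check that for $(a,b)\in\Sigma$ these have the same image under
$p\otimes p$.

If $(a,b)\in L$ or $(a,b)=(\Theta y,y)$, then by~\eqref{eq_dcirc} each
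coefficient of $(\Delta^\circ_sa,\Delta^\circ_sb)$ is a sum of terms
$(a'\otimes a'',b'\otimes b'')$ in which both $(a',b')$ and $(a'',b'')$
obey~\eqref{eq_p2}. If $(a,b)=(0,x_i^+[\phi])$ with $i\notin\Gamma_1$, then every
term of $\Delta^\circ_sb$ has some $x^+_{i,k}$ as one of its legs, and both
images vanish. The case $(x_j^-[\phi],0)$ is the same.

Thus both sides of the lemma vanish on $J$. They agree on $Y\otimes1$
by~\eqref{eq_p1}, since $\mu(y\otimes1)=\Phi\,\Delta_s(y)_{12}$.
\end{proof}

\begin{lemma}
$F$ is a factorizing twist, and $F_{123}$ is normalized.
\end{lemma}

\begin{proof}
$F$ is normalized, and $\epsilon\circ p=\epsilon\otimes\epsilon$ gives the
co-unit condition. By Lemma~\ref{lemma_key}, $F_{12}F_{(12)3}$ and
$F_{23}F_{1(23)}$ are the images under $p^{\otimes3}$ of
$(\mu\otimes\id)\Phi(s_{23})$ and $(\id\otimes\mu)\Phi(s_{13})$, where $\mu$ is
taken at $s_{12}$ and at $s_{23}$, respectively. Move the $R$-matrix contained
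in $\mu$ past the next factor, and use the formulas for the coproducts of $R$.
This gives
\begin{align*}
 (\mu\otimes\id)\Phi&=\Delta^{\otimes3}(F^\circ_{12}F^\circ_{(12)3})\;
   R_{21'}R_{32'}R_{31'}\;(F^\circ_{1'2'}F^\circ_{(1'2')3'})^{-1},\\
 (\id\otimes\mu)\Phi&=\Delta^{\otimes3}(F^\circ_{23}F^\circ_{1(23)})\;
   R_{32'}R_{21'}R_{31'}\;(F^\circ_{2'3'}F^\circ_{1'(2'3')})^{-1}.
\end{align*}
The factors $R_{21'}$ and $R_{32'}$ commute. By Proposition~\ref{prop_gauss},
the two images are therefore the same normalized element of $\K$. Multiplying by
$F_{12}^{-1}$ or $F_{23}^{-1}$ shows that $F_{(12)3},F_{1(23)}\in\K$.

Finally, insert $F^\circ=(F^\circ)^\dagger R$ twice in~\eqref{eq_main}. Using
$(\Delta\otimes\Delta)R=R_{12'}R_{12}R_{1'2'}R_{1'2}$ and $R_{1'2}R_{21'}=1$, we
find
\[
 \Phi=F^\circ_{(22')(11')}\,R_{12'}R_{12}\,(F^\circ_{2'1'})^{-1}
 =\Phi^\dagger R_{12},
\]
where $\dagger$ exchanges the two copies of $M$. By~\eqref{eq_p1},
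$F=F^\dagger R$.
\end{proof}

\subsection{Residue and character}

\begin{lemma}
The residue of $F$ is $r$.
\end{lemma}

\begin{proof}
The residue of $\Phi$ is $r^\circ_{12}+r^\circ_{12'}+r^\circ_{1'2}-\Omega_{1'2}$.
By~\eqref{eq_p3}, that of $F$ is
\[
 r+\bigl((P_0-1)\otimes(P_0-1)-P_0\otimes P_0\bigr)r^\circ .
\]
Since $P_0^*=1-P_0$, the second term is the form
$r^\circ(a,a')-r^\circ(b,b')$ in the arguments $(a,b),(a',b')\in\fd$. On
$\fd_0$ it vanishes because $P_0+P_0^*=1$. Its only other possibly nonzero
values on the vectors~\eqref{eq_d} are
$(\theta e_\alpha,f_\beta)-(e_\alpha,\theta^{-1}f_\beta)$, and these vanish
because $\theta$ is isometric.
\end{proof}

Choose $\kappa\in\h$ with integer $\alpha_i(\kappa)$ and
$\alpha_{\theta i}(\kappa)=\alpha_i(\kappa)+1$ for $i\in\Gamma_1$. For the empty
triple take $\kappa=0$. We call the value of the total weight on $\kappa$ the
\emph{level}. The series $q$ is also admissible for the empty triple. Denote the
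corresponding projection and twist by $p^\emptyset$ and $F^\emptyset$.

\begin{lemma}\label{lemma_level}
All terms of $F-F^\emptyset$ have positive level, and $\chi(F)=e^{\hat q}$.
\end{lemma}

\begin{proof}
By~\eqref{eq_p0}, $P_0$ does not lower the level. The two components of an
iterated commutator of our spanning elements of $\Sigma$ are weight vectors. So
no step of the procedure in Remark~\ref{rem_algorithm} lowers the level, and
neither does $p$.

Take the lowest level in~\eqref{eq_p2}. It follows that the level-preserving
part of $p$ obeys~\eqref{eq_p2} for $L$, and that it annihilates all
$m(1\otimes x_i^+[\phi])$ and all $\Delta(x_j^-[\phi])m$. It is therefore
$p^\emptyset$. As $\Phi$ has weight zero, this proves the first assertion, and
$\chi(F)=\chi(F^\emptyset)$.

Let $\bar p\colon Y^0\otimes Y^0\to Y^0$ be the algebra homomorphism with
$h\otimes1\mapsto h$ and $1\otimes h\mapsto-Ph$. The highest weight matrix
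element $\pi\otimes\pi$ annihilates $m(1\otimes x_i^+[\phi])$ and
$\Delta(x_j^-[\phi])m$. For $(a,b)=(Ph,Ph-h)$ it sends
$\Delta(a)m-m(1\otimes b)$ to a multiple of $Ph\otimes1+1\otimes h$, which
$\bar p$ annihilates. Hence
$\pi\circ p^\emptyset=\bar p\circ(\pi\otimes\pi)$. Moreover,
\[
 \pi^{\otimes4}(\Phi)=\exp\tfrac12(\hat\rho_{12}+\hat\rho_{12'}-\hat\rho_{1'2}).
\]
Thus $\log\chi(F^\emptyset)=\frac12(1-\id\otimes P+P\otimes\id)\hat\rho$, which
is $\hat q$ by~\eqref{eq_pp}.
\end{proof}

This completes the proof of Theorem~\ref{thm_construct}.

\section{The classification of factorizing twists}\label{sect_class}

\subsection{Comparing two twists}

\begin{proposition}\label{prop_compare}
Let $F$ be $F^\circ$ or one of the $F_q$, with residue $r$, and let $F'\ne F$ be
any factorizing twist. Write $F'-F=Xs^{-d}+\cdots$ with $X\ne0$. Then
$X\in\g\otimes\g$, $X_{21}=(-1)^dX$, and the following hold.
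\begin{enumerate}
\item If $d=1$, then $\CYB(r+X)=0$.
\item If $d=2$, then $[r_{12},X_{13}+X_{23}]$ is totally antisymmetric.
\item If $d\ge3$, then $[r_{12},X_{13}+X_{23}]=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $D=F'F^{-1}-1$, so that $D^\dagger=D$. By covariance, the transposition
$(12)$ sends $F_{123}$ to $F_{21}F_{(21)3}=F_{123}R_{12}^{-1}$. Likewise $(23)$
sends it to $F_{32}F_{1(32)}=F_{123}R_{23}^{-1}$. The same holds for $F'$.
Therefore
\[
 W=F'_{123}F_{123}^{-1}-1-D_{12}-D_{13}-D_{23}\in\K
\]
is $S_3$-invariant. Since
$F'_{123}F_{123}^{-1}=(1+D_{12})(1+F_{12}D_{(12)3}F_{12}^{-1})$, we have
\begin{equation}\label{eq_w}
\begin{split}
 W={}&\bigl(D_{(12)3}-D_{13}-D_{23}\bigr)
  +\bigl(F_{12}D_{(12)3}F_{12}^{-1}-D_{(12)3}\bigr)\\
  &+D_{12}F_{12}D_{(12)3}F_{12}^{-1}.
\end{split}
\end{equation}
No homogeneous component of the first bracket has a pole at $s_{12}=0$.

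Let $-e$ be the highest degree occurring in $D_{(12)3}$. In degree $-e$ only the
first bracket contributes to $W$. By symmetry this component of $W$ has no
poles at all. It is thus a polynomial whose expansion contains only negative
powers of $s_{23}$, and so it vanishes. Hence $D$ has a nonzero term of degree
$-e$. It has none of higher degree, since
$D_{23}=(\epsilon\otimes\id\otimes\id)D_{(12)3}$. So $e=d$, and the leading
component of $D_{(12)3}$ is
\[
 E=X_{13}s_{13}^{-d}+X_{23}s_{23}^{-d}.
\]
At $s_{12}=0$ this gives $(\Delta\otimes\id)X=X_{13}+X_{23}$. From
$D^\dagger=D$ we get $X_{21}=(-1)^dX$. Both legs of $X$ are therefore primitive,
and $X\in\g\otimes\g$.

Now let $W'$ be the component of $W$ of degree $-d-1$. By~\eqref{eq_w}, it
differs from $([r_{12},E]+\delta_{d,1}X_{12}E)/s_{12}$ by a function which is
regular at $s_{12}=0$. By symmetry, $\Pi=s_{12}s_{13}s_{23}W'$ is a homogeneous
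polynomial of degree $2-d$, alternating under $S_3$, and
\[
 \Pi|_{s_1=s_2}=s_{23}^{2-d}\,C,\qquad
 C=[r_{12},X_{13}+X_{23}]+\delta_{d,1}X_{12}(X_{13}+X_{23}).
\]
For $d\ge3$ we have $\Pi=0$, and for $d=2$ we have $\Pi=C$. This proves (3)
and~(2).

For $d=1$ write $\Pi=\sum_i\Pi_is_i$ with $\sum_i\Pi_i=0$. Then $\Pi_3=-C$, so
the sum of the cyclic permutations of $C$ vanishes. Put $r'=r-\Omega/2$. This
tensor is skew, and it can replace $r$ in $C$ because $\Omega$ is invariant.
Since $X$ is skew as well, the cyclic sum of $X_{12}(X_{13}+X_{23})$ is
$\CYB(X)$, and that of $[r'_{12},X_{13}+X_{23}]$ is
$\CYB(r'+X)-\CYB(r')-\CYB(X)$. Thus $\CYB(r'+X)=\CYB(r')$. Adding $\Omega/2$ to
a skew tensor changes $\CYB$ by the constant $\CYB(\Omega/2)$. Hence
$\CYB(r+X)=\CYB(r)=0$.
\end{proof}

For $r$ as in~\eqref{eq_bd} and $d\ge2$, let $\mathcal X_d$ be the space of all
$X\in\g\otimes\g$ with $X_{21}=(-1)^dX$ which satisfy condition (2) if $d=2$,
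and condition (3) if $d\ge3$.

\begin{lemma}\label{lemma_forms}
$\dim\mathcal X_d\le N_d$, and $\pi\otimes\pi$ is injective on $\mathcal X_d$.
\end{lemma}

\begin{proof}
By~\eqref{eq_dual}, $\mathcal X_2$ consists of the invariant symmetric forms on
$\fd$. For $d\ge3$, $\mathcal X_d$ consists of the symmetric or skew forms on
$\fd/[\fd,\fd]$.

Let $\fu\subset\fd$ be the ideal spanned by those root vectors in~\eqref{eq_d}
which have one component zero. Then $\fd/\fu\cong\g_{\Gamma_1}\oplus\C^{n_1}$ is
reductive with Cartan subalgebra $\fd_0$. The element
$(P_0\alpha,P_0\alpha-\alpha)$ acts on $(0,e_\alpha)$ and on $(f_\alpha,0)$ by
$-(\alpha,\alpha)/2$. So $[\fd_0,\fu]=\fu$, and $\fd/[\fd,\fd]$ is a quotient of
$\fd_0$ of dimension $n_1$. This settles the case $d\ge3$.

If $X$ is invariant, then $X(\fd_0,\fu)=X(\fd_0,[\fd_0,\fu])=0$, and hence
$X(\fu,\fd)=X(\fd_0,[\fu,\fd])=0$. So $X$ is an invariant symmetric form on
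$\g_{\Gamma_1}\oplus\C^{n_1}$. These form a space of dimension $N_2$. They are
determined by their restriction to $\fd_0$, which is $(\pi\otimes\pi)X$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm_main}
Let $\g$ be a complex simple Lie algebra.
\begin{enumerate}
\item Every twist $F$ of $Y(\g)$ with cocommutative twisted coproduct satisfies
$R(s)=F_{21}(-s)^{-1}F(s)$. Its residue lies in $\g\otimes\g$ and
solves~\eqref{eq_cybe}. After conjugation by an element of $G$, the residue
thus has the form~\eqref{eq_bd}.
\item Let $r$ be any tensor~\eqref{eq_bd}. Then $q\mapsto F_q$ is a bijection
from the admissible series with residue $r_0$ onto the factorizing twists with
residue $r$. Its inverse is given by $\chi(F_q)=e^{\hat q}$.
\item These twists are freely parametrized by $n_0$ complex shifts and an
$n_1\times n_1$ matrix $k(s)$ over $s^{-2}\C[[s^{-1}]]$ with
$k(s)=k(-s)^{\rm tr}$.
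\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition~\ref{prop_cocomm}, from
Proposition~\ref{prop_compare} with the reference twist $F^\circ$, and from
Theorem~\ref{thm_bd}.

The map in (2) is well defined and injective by Theorem~\ref{thm_construct}. Let
$F'\neq F_q$ be a factorizing twist with residue $r$. By
Proposition~\ref{prop_compare} and Lemma~\ref{lemma_forms}, there is a $d\ge2$
such that
\begin{equation}\label{eq_step}
 \chi(F')-e^{\hat q}=\bar Xs^{-d}+\cdots,\qquad
 0\ne\bar X\in(\pi\otimes\pi)\mathcal X_d .
\end{equation}
Apply this first to $F'=F_{q'}$. The $N_d$-dimensional space of
Lemma~\ref{lemma_count}(3) is then contained in $(\pi\otimes\pi)\mathcal X_d$.
By Lemma~\ref{lemma_forms}, the two spaces coincide.

Now let $F'$ be arbitrary. Start with any admissible $q$ of residue $r_0$,
which exists by Lemma~\ref{lemma_count}(2). If $F'\ne F_q$, we can replace $q$
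by an admissible series $q+\bar Xs^{-d}+\cdots$. This either gives $F'=F_q$ or
increases $d$ in~\eqref{eq_step}. If the process does not stop, the series
converge coefficientwise, and their shifts are constant once $d>2$. The limit
$q$ is admissible and $\chi(F')=e^{\hat q}$. By~\eqref{eq_step}, $F'=F_q$.

Part (3) follows from Lemma~\ref{lemma_count}(1), where $k$ is the difference
between the free entries of $q$ and those of one fixed admissible series with
the same residue.
\end{proof}

For the empty triple, $e^{\hat q}R^-$ and $F_q$ have the same residue and the
same character. They are therefore equal, and in Lemma~\ref{lemma_level} we have
$F^\emptyset=e^{\hat q}R^-$.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item No factorizing twist of $Y(\g)$ commutes with $\Delta(\g)$.
\item Every factorizing twist is $G$-conjugate to some $e^{\hat q}R^-$ if and
only if $\g$ has type $A_1$, $B_2$ or $G_2$.
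\end{enumerate}
\end{corollary}

\begin{proof}
An invariant twist would have residue $\Omega/2$, but $\CYB(\Omega)\ne0$.

A nonempty triple exists exactly when two simple roots have the same length.
The stabilizer of $r$ in $\g$ is the annihilator of $[\fd,\fd]$ and has
dimension $n_1$. So the residue for a nonempty triple is not conjugate to a
residue for the empty one.
\end{proof}

\begin{remark}
The first new twists occur for $\ssl_3$, with $\Gamma_1=\{1\}$ and
$\Gamma_2=\{2\}$. Choose $c\in\C$ and $g(s)\in s^{-1}\C[[s^{-1}]]$ with
$g(s)-g(-s)=\log\frac{s+1}{s-1}$. The admissible series are
\[
 q^{11}=q^{22}=g(s),\qquad q^{21}=g(c-s),\qquad
 q^{12}=g(c+s)+\log\frac{2s-1}{2s+1}.
\]
The residue of $F_q$ is the Cremmer--Gervais $r$-matrix.
\end{remark}

\section{The twists in representations}\label{sect_reps}

\subsection{Diagonalizing one operator}

The triangular part of a twist is found in~\cite{Pf,GTW} by diagonalizing the
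coproduct of a Cartan element. This method extends to the new twists. Choose
$\nu\in\h$ with $\alpha_{\theta i}(\nu)=\alpha_i(\nu)-c_i$ for $i\in\Gamma_1$,
and put
\[
 T=Hu+\nu,\qquad
 \tilde T=T-\sum_\alpha\sum_{n\ge1}\alpha(H)\,(\theta^ne_\alpha)f_\alpha .
\]
Subscripts on $H$, $T$ and $\tilde T$ denote tensor legs.

\begin{proposition}\label{prop_linear}
$F_q$ commutes with $H_1+H_2$, and
$F_q\,\Delta_s(\tilde T)=(\tilde T_1+\tilde T_2+sH_1)\,F_q$.
\end{proposition}

\begin{proof}
By~\eqref{eq_cartan}, $\ad T$ preserves $\Sigma$. Hence
$\delta(m)=\Delta(T)m-m(1\otimes T)$ preserves $J$, and
$p(\delta m)=p(\delta1)p(m)$ by~\eqref{eq_p1}. Equations~\eqref{eq_coprod}
and~\eqref{eq_p3} give $p(\delta1)=\tilde T$. The same argument applies to $H$
in place of $T$ and gives $H$ in place of $\tilde T$. Both assertions now follow
from Lemma~\ref{lemma_key} with $m=\delta1$, using~\eqref{eq_mu} and
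$\Delta^\circ_sT=T_1+T_2+sH_1$.
\end{proof}

Let $V_1,V_2$ be finite-dimensional modules, or highest weight modules with
finite-dimensional weight spaces. The eigenspaces of $H_1+H_2$ on
$V_1\otimes V_2$ are finite-dimensional. Split each of them into blocks, ordered
first by the level and then by the eigenvalue of $H_2$. An operator is
\emph{unitriangular} if it is $1$ plus an operator which raises this order. We
call the shifts \emph{non-resonant} if, inside each joint eigenspace of $H_1$
and $H_2$, the operator $T_1+T_2$ has disjoint spectra on different levels.

For the empty triple there is no condition. In general, adding $z$ to all shifts
replaces $T$ by $T-z\kappa$, so the condition holds for all but countably many
$z$.

\begin{corollary}
For non-resonant shifts, $F_q$ acts on $V_1\otimes V_2$ as
$\gamma\,e^{\hat q}\,N(s)$. Here $\gamma$ is constant and commutes with $H_1$,
$N(s)$ is rational, and they are the unique such unitriangular solutions of
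\[
 (\tilde T_1+\tilde T_2)\,\gamma=\gamma\,(T_1+T_2),\qquad
 N\,\Delta_s(\tilde T)=(T_1+T_2+sH_1)\,N .
\]
\end{corollary}

\begin{proof}
Each equation conjugates a block triangular matrix to its diagonal part, whose
blocks have disjoint spectra. It therefore has exactly one unitriangular
solution. For $N$ this holds over $\C(s)$ as well as over $\C((s^{-1}))$. The
operator $e^{-\hat q}\gamma^{-1}F_q$ is unitriangular by
Lemma~\ref{lemma_level}, and it solves the equation for $N$ by
Proposition~\ref{prop_linear}.
\end{proof}

\subsection{Evaluation representations of $Y(\ssl_2)$}

Up to conjugation, the factorizing twists of $Y(\ssl_2)$ are $e^{\hat q}R^-$,
where $q^{11}(s)$ is $\log\frac s{s-1}$ plus an arbitrary even series without
constant term. We take this even series to be zero.

Consider the evaluation representation of highest weight $\lambda$ with weight
basis $|k\rangle$, normalized so that
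$x^-[\phi]\,|k\rangle=\phi(\lambda-k-\frac12)\,f|k\rangle$. Then $Hu$ acts as
$H^2/2$ plus a constant. On a tensor product of two such representations, the
equation for $N=R^-$ becomes
$n(s+H_1-H_2+n)R^-_n=R^-_{n-1}\,f\otimes e$ for the weight components of $R^-$.
Hence
\[
 R^-=\sum_{n\ge0}\frac1{n!}\prod_{j=1}^n(s+H_1-H_2+j)^{-1}\,f^n\otimes e^n .
\]

On $|\ell\rangle\otimes|k\rangle$ the two copies of $\h[u]$ act by linear forms
$\psi_1+\beta_1$ and $\psi_2+\beta_2$, where $\psi_1,\psi_2$ are the highest
weights. By~\eqref{eq_a1}, the eigenvalue of $\hat q$ is
\[
 \hat q(\psi_1,\psi_2)
 +\bigl(\hat q(\beta_1,\psi_2)+\hat q^\dagger(\psi_1,\beta_2)\bigr)
 +\bigl(\hat\rho(\psi_1,\beta_2)+\hat q(\beta_1,\beta_2)\bigr).
\]
The first term is a scalar, and the second is symmetric under the exchange of
the two representations. The exponential of the third is
\[
 \prod_{j=0}^{k-1}\frac{s-\lambda_1-\lambda_2+j}{s+\lambda_1-\lambda_2+j}\cdot
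 \frac{s+\lambda_1-\lambda_2+j}{s+\lambda_1-\lambda_2-\ell+j}.
\]
With $\eta=1$ and $s=\delta_1-\delta_2$, this product and the above $R^-$ are the
diagonal and triangular parts found in~\cite{Pf}. The twist of that paper is
thus the image of a universal twist, up to a scalar and a symmetric diagonal
factor. The latter cancels in $F_{21}^{-1}F_{12}$, and the former supplies the
character of the $R$-matrix.

\section{Conclusion and outlook}\label{sect_conclusion}

We have shown that the factorizing twists of $Y(\g)$ are governed by the
constant classical Yang--Baxter equation. Up to conjugation, a twist is
specified by a Belavin--Drinfel'd triple and a solution of~\eqref{eq_a1}
and~\eqref{eq_a2}, and it is then given by~\eqref{eq_main}.

Our twists are formal series. This cannot be avoided, since $R(s)$ itself
diverges in general on finite-dimensional representations~\cite{GTW}. We have
not studied their resummation or the poles of the resulting matrices. It would
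also be interesting to find the monodromy operators of a spin chain in the bases
belonging to nonempty triples, and to carry out the corresponding classification
for quantum affine algebras.

\begin{thebibliography}{99}

\bibitem{MS} J.-M. Maillet and J. Sanchez de Santos, Drinfel'd twists and
algebraic Bethe Ansatz, arXiv:q-alg/9612012.

\bibitem{ABFR} T.-D. Albert, H. Boos, R. Flume and K. Ruhlig, Resolution of the
nested hierarchy for rational $sl(n)$ models, J. Phys. A 33 (2000) 4963.

\bibitem{MW} S. G. Mc Ateer and M. Wheeler, On factorizing $F$-matrices in
$Y(sl_n)$ and $U_q(\widehat{sl}_n)$ spin chains, J. Stat. Mech. (2012) P04016.

\bibitem{Te} V. Terras, Drinfel'd twists and functional Bethe Ansatz,
arXiv:math-ph/9902009.

\bibitem{Pf} H. Pfeiffer, Factorizing twists and the universal $R$-matrix of the
Yangian $Y(\ssl_2)$, arXiv:math-ph/0006032.

\bibitem{KT} S. M. Khoroshkin and V. N. Tolstoy, Yangian double, Lett. Math.
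Phys. 36 (1996) 373.

\bibitem{GTW} S. Gautam, V. Toledano Laredo and C. Wendlandt, The meromorphic
$R$-matrix of the Yangian, Progr. Math. 340 (2021) 201, arXiv:1907.03525.

\bibitem{GT} S. Gautam and V. Toledano Laredo, Meromorphic tensor equivalence for
Yangians and quantum loop algebras, Publ. Math. IH\'ES 125 (2017) 267.

\bibitem{Zh} H. Zhang, Unitriangular R-matrices of quantum affine algebras and
Yangians via Theta series, arXiv:2607.02287.

\bibitem{Ga} D. Galakhov, On tunnel fusion and Yangian $R$-matrices,
arXiv:2611.14793.

\bibitem{AN} R. Abedin and W. Niu, Yangian for cotangent Lie algebras and
spectral $R$-matrices, arXiv:2405.19906.

\bibitem{BD} A. A. Belavin and V. G. Drinfel'd, Triangle equations and simple Lie
algebras, Soviet Sci. Rev. Sect. C 4 (1984) 93.

\bibitem{EK} P. Etingof and D. Kazhdan, Quantization of Lie bialgebras I, Selecta
Math. 2 (1996) 1.

\bibitem{ESS} P. Etingof, T. Schedler and O. Schiffmann, Explicit quantization of
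dynamical $r$-matrices for finite dimensional semisimple Lie algebras, J. Amer.
Math. Soc. 13 (2000) 595.

\bibitem{Dr} V. G. Drinfel'd, Hopf algebras and the quantum Yang--Baxter equation,
Soviet Math. Dokl. 32 (1985) 254.

\bibitem{RS} N. Yu. Reshetikhin and M. A. Semenov-Tian-Shansky, Quantum
$R$-matrices and factorization problems, J. Geom. Phys. 5 (1988) 533.

\end{thebibliography}

\end{document}
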